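\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\square$\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{{\rm e}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\CW}{{\cal W}}
\newcommand{\CN}{{\cal N}}
\newcommand{\BK}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf Correlation Functions of Harish-Chandra Integrals\\[8pt]
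from the Cauchy Formula}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

Prats Ferrer, Eynard, Di Francesco and Zuber expressed the correlation functions of
Harish-Chandra integrals over the classical groups as Weyl sums of Gaussian integrals over
strictly upper triangular matrices. We give a short proof of their theorem, valid for every
compact Lie group. It has two steps. An invariant function is first written, near a regular
diagonal matrix, as a Cauchy integral over a small torus of triangular matrices. This integral
is then differentiated, and the residues that appear are the moments of a complex Gaussian.
No auxiliary matrix model is needed, and the Harish-Chandra formula is obtained along the way.

\section{Introduction}

Let $G$ be a compact group of unitary $n\times n$ matrices, with normalized Haar measure
$d\Omega$. Models of coupled matrices lead to the angular integral
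\begin{equation}
\int_G d\Omega\;\e^{-\tr(X\Omega Y\Omega^{-1})}\ .
\end{equation}
For $X$ and $Y$ in the Lie algebra of $G$, Harish-Chandra \cite{HC57} evaluated it as a sum over
the Weyl group. For ${\rm U}(n)$ this sum is the determinant of Itzykson and Zuber \cite{IZ}.
The correlation functions are obtained by inserting a factor $F(X,\Omega Y\Omega^{-1})$, where
the polynomial $F$ is {\it invariant}:
\begin{equation}\label{inv}
F(\Omega A\Omega^{-1},\Omega B\Omega^{-1})=F(A,B)\qquad(\Omega\in G)\ .
\end{equation}
Products of traces of words in $A$ and $B$ are the standard examples.

Unitary correlators were studied by Morozov \cite{Mor} and Shatashvili \cite{Shat}, and then
reduced to Gaussian integrals over triangular matrices by Eynard and Prats Ferrer \cite{EPF}.
Prats Ferrer, Eynard, Di Francesco and Zuber \cite{PEDZ} obtained such a reduction for
${\rm O}(n)$ and ${\rm Sp}(2m)$. It is their main theorem (Theorem 1.1 there, made explicit in
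Theorems 4.3 and 5.3), and they conjectured it for all compact groups. Bertola and Prats Ferrer
\cite{BPF} proved the conjecture in the semisimple case. A different description of the
unitary correlators, by Dunkl kernels, appears in the recent work \cite{DM}.

In the statement below, $\fh$ is a complex Cartan subalgebra, $\CW$ the Weyl group, and $\fn_+$
the algebra of strictly upper triangular matrices spanned by the positive root vectors. We put
$\Delta(X)=\prod_{\alpha>0}\alpha(X)$ and call $X$ regular if $\Delta(X)\neq0$.

\begin{theorem}\label{main}
Let $G$ be any closed subgroup of ${\rm U}(n)$ and let ${\rm Re}\,\gamma>0$. Let $X,Y\in\fh$ be
regular, and put $X^a=iX$, $Y^a=iY$. For every invariant polynomial $F$,
\begin{align}\label{maineq}
&\int_G d\Omega\;F(X^a,\Omega Y^a\Omega^{-1})\,\e^{-\gamma\tr(X^a\Omega Y^a\Omega^{-1})}\nonumber\\
&\qquad=c\sum_{w\in\CW}\frac{\e^{\gamma\tr(X\,wY)}}{\Delta(X)\Delta(wY)}
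\int_{\fn_+}dT\;F(iX+T,\,i\,wY+T^\dagger)\,\e^{-\gamma\tr(TT^\dagger)}\ ,
\end{align}
where the constant $c$, given in (\ref{const}), does not depend on $F$, $X$ or $Y$.
\end{theorem}

The proofs in \cite{EPF,PEDZ,BPF} share one plan, whose shortest version known to us is that of
\cite{BPF}. A Gaussian two-matrix model is identified, by continuation in its parameters, with
a complex one-matrix model. Weyl's integration formula is applied to the first model, and an
integration formula for the Schur decomposition to the second. After a second continuation
and a Weyl symmetrization, this shows that the two sides of (\ref{maineq}) have the same
moments in $X$ and $Y$. A density argument in $L^2$ then identifies them.

Our proof uses none of these steps. It takes place near one fixed $X$, and it rests on the
elementary identity
\begin{equation}\label{key}
\frac1{2\pi i}\oint t^{\mu}\Bigl(\frac{d}{dt}\Bigr)^{\nu}\frac1t\;dt
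\;=\;(-1)^\nu\,\nu!\;\delta_{\mu\nu}
\;=\;\frac1\pi\int_\C t^\mu(-\bar t\,)^\nu\,\e^{-|t|^2}\,d^2t\ .
\end{equation}
Inserting $F$ amounts to differentiating the Harish-Chandra integral. We represent that
integral as a residue with one simple pole for each positive root. The derivatives act on these
poles, and (\ref{key}) turns the result into the triangular Gaussian integral.

Several ingredients are classical. Correlators are computed by differentiation in, for
instance, \cite{MS}. The Jacobian of section \ref{tri} is the one familiar from the Schur
decomposition \cite{Gin,BPF}. The residue in section \ref{cauchy} is Cauchy's formula at a simple
zero of a holomorphic map \cite{Good,GH}, used in the manner of a Faddeev--Popov gauge fixing
\cite{FP}. Section \ref{hc} follows Harish-Chandra's way of deducing his formula from radial
parts \cite{HC57,McS}. Our contribution is to obtain the triangular integral by differentiating
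this residue.

Section \ref{known} recalls the standard facts that we use. Section \ref{contour} constructs the
contour integral, and section \ref{corr} proves Theorem \ref{main}. Section \ref{final} writes out
the orthogonal and symplectic cases, and section \ref{remarks} contains some comments. The
recursive evaluation of the triangular integrals in \cite[sect.~6--7]{PEDZ} is a separate
computation, which we do not revisit.

\section{Overview of known results}\label{known}

\subsection{Roots and triangular matrices}

We refer to \cite{Knapp} for the structure theory. Let $\fk$ be the Lie algebra of $G$, let
$\fg=\fk\oplus i\fk$, and let $\fh$ be the complexification of a maximal abelian subalgebra of
$\fk$. Until the end of the proof of Theorem \ref{main} we take $\gamma>0$, and we write
$(A,B)=\gamma\tr(AB)$.

Fix a Hermitian $H\in\fh$ on which no root vanishes. The positive roots
$\alpha_1,\dots,\alpha_d$ are those that are positive on $H$, numbered so that
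$\alpha_1(H)\le\dots\le\alpha_d(H)$. Choose root vectors $E_j$ with
$(E_j,E_k^\dagger)=\delta_{jk}$. They span $\fn_+$, and the $E_j^\dagger$ span $\fn_-$. In a
suitable orthonormal basis of $\C^n$, the elements of $\fh$ are diagonal and those of $\fn_+$ are
strictly upper triangular. According to $\fg=\fn_-\oplus\fh\oplus\fn_+$ we write
$A=A_-+A_0+A_+$, and then
\begin{equation}\label{pairing}
(A,B)=(A_0,B_0)+(A_+,B_-)+(A_-,B_+)\ .
\end{equation}
For $T=\sum_jt_jE_j$ we have $(T,T^\dagger)=\sum_j|t_j|^2$. Brackets $\BK{\,\cdot\,}$ denote the
average over $T\in\fn_+$ with the normalized weight $\e^{-(T,T^\dagger)}$.

The group $\CW$ consists of the maps of $\fh$ induced by elements of $G$ that normalize $\fh$.
This is the usual Weyl group for connected $G$, and the group used in \cite{PEDZ} for
${\rm O}(n)$. It is finite, preserves $(\ ,\ )$ and permutes the roots. Hence
$\Delta(wX)=\epsilon_w\Delta(X)$ with $\epsilon_w=\pm1$. It contains the reflections in the roots,
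for which $\epsilon_w=-1$.

\subsection{Invariant functions}\label{invf}

A $G$-invariant entire function on $\fg$, or on $\fg\times\fg$, is also invariant under conjugation
by $\e^\xi$ for all $\xi\in\fg$. Indeed, its dependence on $\xi$ is holomorphic and is trivial on
$\fk$. If $A_+=0$, then $\e^{sH}A\e^{-sH}\to A_0$ as $s\to+\infty$. An invariant entire function
$\phi$ on $\fg$ therefore satisfies
\begin{equation}\label{diag}
\phi(A)=\phi(A_0)\qquad\text{whenever }A_+=0\ .
\end{equation}

Chevalley's restriction theorem \cite[\S23.1]{Hum} states that every $\CW$-invariant polynomial
on $\fh$ is the restriction of a $G$-invariant polynomial on $\fg$. (The centre of $\fg$ splits
off. If $G$ is disconnected, each component contains an element normalizing $\fh$, so one may
average over $G$ without changing the restriction.) For ${\rm U}(n)$, ${\rm O}(n)$ and
${\rm Sp}(2m)$, this only says that power sums generate the symmetric polynomials.

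A function $q$ on $\fh$ is {\it alternating} if $q(wX)=\epsilon_wq(X)$ for all $w\in\CW$. An
alternating polynomial vanishes on each root hyperplane, so it is divisible by $\Delta$. By
Chevalley's theorem it equals $\Delta p$ for some invariant polynomial $p$ on $\fg$.

\subsection{Differential operators}

For a polynomial $P$ on $\fg$, let $P(\partial)$ be the constant coefficient operator with
\begin{equation}\label{symbol}
P(\partial)\,\e^{(\,\cdot\,,B)}=P(B)\,\e^{(\,\cdot\,,B)}\ .
\end{equation}
We use the same notation on $\fh$. When $P(\partial)$ acts on a function on $\fh$, the polynomial $P$
is understood to be restricted to $\fh$. In $F(X,\partial)$, the first argument is a parameter
and is not differentiated. Finally, we define the number $\kappa=\Delta(\partial)\Delta$.

\section{Invariant functions as contour integrals}\label{contour}

Throughout this section $X\in\fh$ is fixed and regular, and $\CN=\exp\fn_+$.

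\subsection{Triangular decomposition near a regular matrix}\label{tri}

\begin{lemma}\label{jac}
There is a holomorphic map $T\mapsto u_T\in\CN$, defined near $0\in\fn_+$, such that
\begin{equation}\label{uT}
u_TXu_T^{-1}=X+T\ .
\end{equation}
For $Z\in\fg$ put $f_Z(T)=(u_TZu_T^{-1})_+$. If the matrix $A=u_TZu_T^{-1}$ has $A_+=0$, then
\begin{equation}\label{det}
\det f_Z'(T)=\Delta(A_0)/\Delta(X)\ .
\end{equation}
\end{lemma}

\begin{proof}
Define $\pi_Z:\CN\to\fn_+$ by $\pi_Z(u)=(uZu^{-1})_+$, and let $A=uZu^{-1}$. The derivative of
$\pi_Z$ at $u$ sends the tangent vector $\xi u$, with $\xi\in\fn_+$, to $[\xi,A]_+$. Now
$[E_j,A_0]=-\alpha_j(A_0)E_j$, while $[E_j,A_+]$ involves only $E_k$ with $k>j$, and $[E_j,A_-]_+$
involves only $E_k$ with $k<j$. If either $A_-$ or $A_+$ vanishes, the map $\xi\mapsto[\xi,A]_+$ is
thus triangular, with determinant $(-1)^d\Delta(A_0)$.

For $Z=X$ we always have $A\in X+\fn_+$, so the determinant is $(-1)^d\Delta(X)\neq0$. Hence
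$\pi_X$ has an inverse $T\mapsto u_T$ near $u=1$, and (\ref{uT}) holds. The chain rule for
$f_Z=\pi_Z\circ\pi_X^{-1}$ gives (\ref{det}).
\end{proof}

\subsection{The Cauchy representation}\label{cauchy}

Let $\phi$ be an invariant entire function on $\fg$. Define $\psi$ on $\fh$, and a meromorphic
function $g$ on $\fg$, by
\begin{equation}\label{defg}
\psi=\Delta\cdot\phi|_\fh\ ,\qquad
g(A)=\frac{\psi(A_0)}{a_1\cdots a_d}\ ,\qquad\text{where }A_+=\sum_ja_jE_j\ .
\end{equation}

\begin{proposition}\label{rep}
Let $\Gamma\subset\fn_+$ be the torus $|t_1|=\dots=|t_d|=r$, with $r$ small. For all $Z\in\fg$
sufficiently close to $X$,
\begin{equation}\label{repeq}
\Delta(X)\,\phi(Z)=\frac1{(2\pi i)^d}\oint_\Gamma g(u_TZu_T^{-1})\;dt_1\cdots dt_d\ .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{uT}), $f_X$ is the identity. So $(T,Z)\mapsto(f_Z(T),Z)$ maps a neighbourhood of $(0,X)$
biholomorphically onto $D\times V$, where $D$ is a polydisc centred at $0$ and $V$ is a
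neighbourhood of $X$. Take $\Gamma\subset D$. For $Z$ close to $X$ we may use the coordinates $a_j$
of $f_Z(T)$ as integration variables. With $A=u_TZu_T^{-1}$, the right hand side of (\ref{repeq})
becomes
\[
\frac1{(2\pi i)^d}\oint_{f_Z(\Gamma)}\frac{\psi(A_0)}{\det f_Z'(T)}\;
\frac{da_1\cdots da_d}{a_1\cdots a_d}\ ,
\]
and the first fraction is a holomorphic function of $a\in D$. Since $f_Z$ is uniformly close to the
identity on $\Gamma$, straight segments deform $f_Z(\Gamma)$ into $\Gamma$ within
$D\setminus\{a_1\cdots a_d=0\}$. By Stokes' theorem and Cauchy's formula, the result is the value
of the first fraction at $a=0$. At that point $A_+=0$. By (\ref{det}) and (\ref{diag}), the value
is $\Delta(X)\phi(A_0)=\Delta(X)\phi(A)=\Delta(X)\phi(Z)$.
\end{proof}

\section{Correlation functions over a compact group}\label{corr}

\subsection{Radial parts and triangular integrals}

To an invariant polynomial $F$ we associate the polynomial on $\fh\times\fh$
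\begin{equation}
\widehat F(X,Y)=\BK{F(X+T,\,Y-T^\dagger)}\ .
\end{equation}

\begin{theorem}\label{radial}
Let $\phi$ be an invariant entire function on $\fg$, and let $\psi=\Delta\cdot\phi|_\fh$. For every
regular $X\in\fh$,
\begin{equation}\label{radeq}
\Delta(X)\,\bigl[F(X,\partial)\phi\bigr](X)=\bigl[\widehat F(X,\partial)\psi\bigr](X)\ .
\end{equation}
\end{theorem}

\begin{proof}
Apply $F(X,\partial)$ to (\ref{repeq}) in the variable $Z$, under the integral sign, and put $Z=X$.
By the chain rule, applying $P(\partial)$ to $g(uZu^{-1})$ amounts to applying to $g$ the operator
associated with the polynomial $B\mapsto P(u^{-1}Bu)$. Invariance of $F$ and (\ref{uT}) give
\begin{equation}\label{move}
F(X,u_T^{-1}Bu_T)=F(X+T,B)\ .
\end{equation}
The left hand side of (\ref{radeq}) is therefore
\begin{equation}\label{mid}
\frac1{(2\pi i)^d}\oint_\Gamma\bigl[F(X+T,\partial)\,g\bigr](X+T)\;dt_1\cdots dt_d\ .
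\end{equation}
For $Y\in\fh$, expand in multi-indices $\mu,\nu$:
\[
F\Bigl(X+\sum_jt_jE_j,\;Y+\sum_js_jE_j^\dagger\Bigr)=\sum_{\mu,\nu}F_{\mu\nu}(X,Y)\,t^\mu s^\nu\ .
\]
By (\ref{pairing}) and (\ref{symbol}), the components $B_0$, $B_-$, $B_+$ of the second argument of
$F$ become derivatives in $A_0$, $A_+$, $A_-$ respectively. In particular $s_j$ becomes
$\partial/\partial a_j$. As $g$ does not depend on $A_-$, the integrand of (\ref{mid}) equals
\[
\sum_{\mu,\nu}\bigl[F_{\mu\nu}(X,\partial)\psi\bigr](X)\;
\prod_{j=1}^dt_j^{\mu_j}\Bigl(\frac d{dt_j}\Bigr)^{\nu_j}\frac1{t_j}\ .
\]
By (\ref{key}), the contour integral replaces the product by $\BK{t^\mu(-\bar t\,)^\nu}$. Since
$\widehat F=\sum_{\mu,\nu}F_{\mu\nu}\BK{t^\mu(-\bar t\,)^\nu}$, this proves (\ref{radeq}).
\end{proof}

\subsection{The Harish-Chandra formula}\label{hc}

From now on we fix a regular $Y\in\fh$ and take the invariant entire function
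\begin{equation}
\phi(Z)=\int_Gd\Omega\;\e^{(Z,\Omega Y\Omega^{-1})}\ .
\end{equation}
By (\ref{symbol}), for every polynomial $P$ on $\fg$,
\begin{equation}\label{insert}
\bigl[P(\partial)\phi\bigr](Z)=\int_Gd\Omega\;P(\Omega Y\Omega^{-1})\,\e^{(Z,\Omega Y\Omega^{-1})}\ .
\end{equation}

\begin{corollary}[Harish-Chandra]\label{hccor}
The function $\psi=\Delta\cdot\phi|_\fh$ is given by
\begin{equation}\label{hceq}
\psi(X)=\frac\kappa{|\CW|}\sum_{w\in\CW}\frac{\e^{(X,wY)}}{\Delta(wY)}\ .
\end{equation}
\end{corollary}

\begin{proof}
Let $p$ be an invariant polynomial on $\fg$, and take $F(A,B)=p(B)$. By (\ref{diag}), $\widehat F$ is
the restriction of $p$ to $\fh$. By (\ref{insert}), $p(\partial)\phi=p(Y)\phi$. Theorem \ref{radial}
thus gives $p(\partial)\psi=p(Y)\psi$ at regular points, and so on all of $\fh$. As $\phi(0)=1$, the
term of degree $d$ in the Taylor series of $\psi$ is $\Delta$. Hence
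\[
\bigl[(\Delta p)(\partial)\psi\bigr](0)=p(Y)\bigl[\Delta(\partial)\psi\bigr](0)=\kappa\,p(Y)\ .
\]
The right hand side of (\ref{hceq}) gives the same value, by (\ref{symbol}).

The difference $\delta$ of the two sides of (\ref{hceq}) is therefore an alternating entire
function with $[q(\partial)\delta](0)=0$ for every alternating polynomial $q$ (see section
\ref{invf}). For an arbitrary polynomial $q$, the number $[q(\partial)\delta](0)$ does not change
when $q$ is replaced by $|\CW|^{-1}\sum_w\epsilon_w\,q\circ w$, which is alternating. So all
derivatives of $\delta$ vanish at $0$, and $\delta=0$.
\end{proof}

\subsection{Group integrals as triangular integrals}

\begin{proof}[Proof of Theorem \ref{main}]
Substitute (\ref{insert}) into the left hand side of (\ref{radeq}), and (\ref{hceq}) into the right
hand side. Since $\widehat F(X,\partial)$ multiplies $\e^{(\,\cdot\,,wY)}$ by $\widehat F(X,wY)$,
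we obtain
\begin{equation}\label{herm}
\int_Gd\Omega\;F(X,\Omega Y\Omega^{-1})\,\e^{(X,\Omega Y\Omega^{-1})}
=\frac\kappa{|\CW|}\sum_{w\in\CW}\frac{\e^{(X,wY)}}{\Delta(X)\Delta(wY)}
\BK{F(X+T,\,wY-T^\dagger)}\ .
\end{equation}
Apply this to the invariant polynomial $F(iA,iB)$, and change $T$ into $-iT$, which preserves the
Gaussian measure. The average becomes $\BK{F(iX+T,\,i\,wY+T^\dagger)}$. This is (\ref{maineq}),
with
\begin{equation}\label{const}
c=\frac\kappa{|\CW|}\Bigl(\int_{\fn_+}dT\;\e^{-\gamma\tr(TT^\dagger)}\Bigr)^{-1}\ .
\end{equation}
Finally, $\kappa$ is proportional to $\gamma^{-d}$. Both sides of (\ref{maineq}) are thus
holomorphic for ${\rm Re}\,\gamma>0$, and the identity extends to that half-plane.
\end{proof}

\subsection{Examples}

For $F(A,B)=(A,B)$, the operator $F(X,\partial)$ is the Euler operator $\cal E$, and
$\widehat F(X,Y)=(X,Y)-d$. Theorem \ref{radial} reads $\Delta\,{\cal E}\phi=({\cal E}-d)(\Delta\phi)$.
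This agrees with the fact that $\Delta$ is homogeneous of degree $d$.

The hypothesis (\ref{inv}), which is explicit in Theorems 4.3 and 5.3 of \cite{PEDZ} and implicit
in its Theorem 1.1, cannot be dropped. For $F(A,B)=(A_+,B_-)$ the left hand side of (\ref{herm})
vanishes, while the right hand side is $-d\,\phi(X)$.

\section{The final expression for ${\rm O}(n)$ and ${\rm Sp}(2m)$}\label{final}

It remains to match the conventions of \cite{PEDZ}. Let $G$ be ${\rm O}(n)$ with $n=2m$ or $2m+1$,
or ${\rm Sp}(n)$ with $n=2m$. Quaternionic matrices and their traces are read as $2m\times2m$ complex
ones. In \cite{PEDZ}, $X^a$ is made of $2\times2$ diagonal blocks
$\pm\left(\begin{smallmatrix}0&X_j\\-X_j&0\end{smallmatrix}\right)$, followed by a zero if $n$ is odd.
The upper sign is for ${\rm O}(n)$ and the lower sign for ${\rm Sp}(2m)$. With $b_1,\dots,b_n$ the
standard basis of $\C^n$, pass to the orthonormal basis
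\[
v_j=\frac{b_{2j-1}\pm i\,b_{2j}}{\sqrt2}\ ,\qquad v_{n+1-j}=\bar v_j\qquad(1\le j\le m)\ ,
\]
completed by $v_{m+1}=b_n$ if $n$ is odd. Traces of words are unchanged, and $X^a$ becomes $iX$ with
\[
X=\diag(X_1,\dots,X_m,(0),-X_m,\dots,-X_1)\ .
\]
The bilinear form preserved by $G$ becomes a multiple of a matrix $\cal J$. For ${\rm O}(n)$ it is
the antidiagonal matrix of ones $J$. For ${\rm Sp}(2m)$ it is
$\tilde J=\left(\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right)$. So $\fn_+$ consists of the
strictly upper triangular matrices with ${\cal J}T^{\rm t}=-T{\cal J}$, as in \cite{PEDZ}. In all
cases $\CW$ is the group of signed permutations $(\tau,\sigma)\in{\mathfrak S}_m\times\{\pm1\}^m$,
acting by $(Y_{(\tau,\sigma)})_j=\sigma_jY_{\tau(j)}$.

Put $\eta=0$ for ${\rm O}(2m)$ and $\eta=1$ otherwise. Rescaling $\Delta$ by a constant does not
affect (\ref{herm}), so we may take
\[
\Delta(X)=\prod_{j<k}(X_j^2-X_k^2)\prod_jX_j^\eta=\pm\det\bigl(X_k^{2j-2+\eta}\bigr)\ ,
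\qquad d=m(m-1+\eta)\ .
\]
Since $(X,Y)=2\gamma\sum_jX_jY_j$, expanding the determinant gives
$\kappa=(2\gamma)^{-d}\,m!\prod_{j=1}^m(2j-2+\eta)!$. Theorem \ref{main} becomes
\begin{align}
&\int_Gd\Omega\;F(X^a,\Omega Y^a\Omega^{-1})\,\e^{-\gamma\tr(X^a\Omega Y^a\Omega^{-1})}\nonumber\\
&\qquad=K\sum_{\tau,\sigma}{\rm sgn}(\tau)\prod_j\sigma_j^\eta\;
\frac{\e^{\gamma\tr(XY_{(\tau,\sigma)})}}{\Delta(X)\Delta(Y)}
\BK{F(iX+T,\,iY_{(\tau,\sigma)}+T^\dagger)}\ ,
\end{align}
where
\begin{equation}
K=\frac{\prod_{j=1}^m(2j-2+\eta)!}{2^m\,(2\gamma)^d}\ .
\end{equation}
These are Theorems 4.3 and 5.3 of \cite{PEDZ}. The values of the constant printed in the arXiv
version of that paper differ from $K$. As a check on ours, for ${\rm O}(3)$ and $F=1$ the formula
gives $\sinh(2\gamma X_1Y_1)/(2\gamma X_1Y_1)$, which tends to $1$ at the origin as it must.

\section{Concluding remarks}\label{remarks}

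\noindent{\bf Comparison with localization}

\noindent The authors of \cite{PEDZ} suggested that their formula should have a geometric origin of
Duistermaat--Heckman type. The matrices $u_T$ exhibit one. The complex orbit of $Y$ is parametrized
near the critical point $wY$ by $B=u_T^{-1}(wY+S)u_T$, with $T\in\fn_+$ and $S\in\fn_-$. In these
coordinates the action is exactly quadratic, $(X,B)=(X,wY)+(T,S)$, and the insertion is
$F(X+T,wY+S)$. The Gaussian integral in (\ref{herm}) runs over the steepest descent contour
$S=-T^\dagger$. The proof above does not rely on this picture.

\medskip
\noindent{\bf Radial parts}

\noindent Harish-Chandra \cite{HC64} showed that an invariant differential operator with polynomial
coefficients has a radial part which, after conjugation by $\Delta$, again has polynomial
coefficients. The link between radial parts and Borel subalgebras is known in the language of
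$D$-modules \cite{HK,Ginz}. Theorem \ref{radial} gives this conjugated radial part explicitly:
its symbol is the triangular integral $\widehat F$. Theorem \ref{main} is that statement applied to
the Harish-Chandra integral.

\begin{thebibliography}{99}
\small

\bibitem{HC57} Harish-Chandra, Differential operators on a semisimple Lie algebra,
Amer. J. Math. {\bf 79} (1957) 87--120.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, The planar approximation II,
J. Math. Phys. {\bf 21} (1980) 411--421.

\bibitem{Mor} A. Morozov, Pair correlator in the Itzykson--Zuber integral, hep-th/9209074.

\bibitem{Shat} S. Shatashvili, Correlation functions in the Itzykson--Zuber model,
Commun. Math. Phys. {\bf 154} (1993) 421--432.

\bibitem{EPF} B. Eynard and A. Prats Ferrer, 2-matrix versus complex matrix model, integrals over
the unitary group as triangular integrals, Commun. Math. Phys. {\bf 264} (2006) 115--144,
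hep-th/0502041.

\bibitem{PEDZ} A. Prats Ferrer, B. Eynard, P. Di Francesco and J.-B. Zuber, Correlation functions of
Harish-Chandra integrals over the orthogonal and the symplectic groups,
J. Stat. Phys. {\bf 129} (2007) 885--935, math-ph/0610049.

\bibitem{BPF} M. Bertola and A. Prats Ferrer, Harish-Chandra integrals as nilpotent integrals,
Int. Math. Res. Not. (2008), arXiv:0801.3452.

\bibitem{DM} Ya. Drachov and A. Morozov, Itzykson--Zuber correlators: Ward identities and
non-symmetric functions, arXiv:2612.16307.

\bibitem{MS} A. Morozov and H. Sifat, Itzykson--Zuber correlators from character expansion,
arXiv:2504.05292.

\bibitem{Gin} J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices,
J. Math. Phys. {\bf 6} (1965) 440--449.

\bibitem{Good} I. J. Good, Generalizations to several variables of Lagrange's expansion, with
applications to stochastic processes, Proc. Cambridge Philos. Soc. {\bf 56} (1960) 367--380.

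\bibitem{GH} P. Griffiths and J. Harris, {\it Principles of Algebraic Geometry}, Wiley, 1978,
chapter 5.

\bibitem{FP} L. D. Faddeev and V. N. Popov, Feynman diagrams for the Yang--Mills field,
Phys. Lett. B {\bf 25} (1967) 29--30.

\bibitem{McS} C. McSwiggen, The Harish-Chandra integral: an introduction with examples,
arXiv:1806.11155.

\bibitem{Knapp} A. W. Knapp, {\it Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Hum} J. E. Humphreys, {\it Introduction to Lie Algebras and Representation Theory},
Springer, 1972.

\bibitem{HC64} Harish-Chandra, Invariant differential operators and distributions on a semisimple
Lie algebra, Amer. J. Math. {\bf 86} (1964) 534--564.

\bibitem{HK} R. Hotta and M. Kashiwara, The invariant holonomic system on a semisimple Lie algebra,
Invent. Math. {\bf 75} (1984) 327--358.

\bibitem{Ginz} V. Ginzburg, Parabolic induction and the Harish-Chandra $D$-module, arXiv:2103.13594.

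\end{thebibliography}

\end{document}
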